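\documentclass{article}

\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{conj}{Conjecture}
\newtheorem{rem}{Remark}
\newtheorem*{exm}{Example}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\la}{\lambda}
\newcommand{\ka}{\kappa}
\newcommand{\eps}{\varepsilon}
\newcommand{\gr}{\mathbf{g}}
\newcommand{\bl}{\mathbf{b}}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\phi}{\varphi}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\mon}{mon}

\title{Positivity of Jack connection coefficients\\ with many fixed points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle
\begin{abstract}
The Matchings-Jack conjecture and the $b$-conjecture of Goulden and Jackson (1996) concern the power sum expansions of a triple Cauchy sum of Jack symmetric functions and of its logarithm. The coefficients are indexed by three partitions $\la,\mu,\nu$ of $n$ and are expected to be polynomials in $\be=\al-1$ with nonnegative integer coefficients.

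Let $m$ be the sum of the parts of $\nu$ greater than $1$. We prove the $b$-conjecture whenever $n\geq(5m)^{6\min(\ell(\la)+\ell(\mu),\,m)}$. In particular, for any fixed choice of these parts it holds for all but finitely many pairs $(\la,\mu)$. No condition is imposed on the sizes of the parts of $\la$ and $\mu$, and every genus occurs. We deduce the Matchings-Jack conjecture in the same range when $\la$ and $\mu$ have no small common subsum. The proof compares a signed recurrence, valid for all triples, with a weighted enumeration of hypermaps. It gives each coefficient an explicit combinatorial meaning up to a small relative error.
\end{abstract}

\section{Introduction}

\subsection{Integer partitions}
We write $[s]=\{1,\ldots,s\}$. A partition $\la\vdash n$ has parts $\la_1\geq\cdots\geq\la_{\ell(\la)}$, of which $m_i(\la)$ are equal to $i$, and $z_\la=\prod_i i^{m_i(\la)}m_i(\la)!$. We also use finite sequences $\ka=(k_1,\ldots,k_s)$ of positive integers, with sum $|\ka|$. The subsequence indexed by $I\subseteq[s]$ is $\ka_I$. The sequence $\ka\setminus k_i$ is obtained by deleting the $i$-th term, and $(\ka,k)$ by appending $k$.

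\subsection{Symmetric functions}
We view symmetric functions as polynomials over $\mathbb{Q}(\al)$ in the power sums $p=(p_1,p_2,\ldots)$, and we put $\be=\al-1$. The {\bf Jack symmetric functions} $J_\gamma$ are orthogonal for the scalar product $\langle p_\la,p_\mu\rangle=\al^{\ell(\la)}z_\la\de_{\la\mu}$. They are normalized by $[p_1^{|\gamma|}]J_\gamma=1$, and $j_\gamma=\langle J_\gamma,J_\gamma\rangle$; see \cite[VI.10]{Mac}. The letters $q$ and $r$ denote two further families of power sums.

\subsection{Matchings and hypermaps}
As in \cite{KV}, a {\bf $\la$-graph} is a set of $2n$ points with a gray perfect matching $\gr$ and a black perfect matching $\bl$ whose union has cycles of lengths $2\la_1,2\la_2,\ldots$. We call the points {\bf flags}. Let $\de$ be a third perfect matching. The cycles of $\gr\cup\bl$, $\bl\cup\de$ and $\gr\cup\de$ are the {\bf vertices}, {\bf hyperedges} and {\bf faces} respectively, and the {\bf degree} of a cycle is half its length. The three lists of degrees form the {\bf type} $(\la,\mu,\nu)$.

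If $\gr\cup\bl\cup\de$ is connected, the three matchings form a {\bf hypermap}, considered up to isomorphism. It is {\bf orientable} if this graph is bipartite, and {\bf rooted} if one flag is distinguished. It lies on a closed surface of {\bf Euler genus}
\begin{equation}\label{eq:genus}
g=n+2-\ell(\la)-\ell(\mu)-\ell(\nu).
\end{equation}

\subsection{Jack connection coefficients and the two conjectures}
Goulden and Jackson \cite{GJ96} defined the {\bf Jack connection coefficients} $a^\la_{\mu\nu}$ and their connected version $h^\la_{\mu\nu}$ by
\begin{align}
\label{eq:tau}\tau&=\sum_\gamma\frac{J_\gamma(p)J_\gamma(q)J_\gamma(r)}{j_\gamma}
=\sum_{n\geq0}\ \sum_{\la,\mu,\nu\vdash n}\frac{a^\la_{\mu\nu}}{\al^{\ell(\la)}z_\la}\,p_\la q_\mu r_\nu,\\
\label{eq:F}F&=\al\log\tau=\sum_{n\geq1}\ \sum_{\la,\mu,\nu\vdash n}\frac{h^\la_{\mu\nu}}{n}\,p_\la q_\mu r_\nu .
\end{align}
At $\be=1$, the number $a^\la_{\mu\nu}$ counts the matchings $\de$ of type $(\la,\mu,\nu)$ on a fixed $\la$-graph, and $h^\la_{\mu\nu}$ counts the rooted hypermaps of this type. At $\be=0$ they count, respectively, the matchings that respect a fixed bipartition of the $\la$-graph and the orientable rooted hypermaps \cite{GJ96,GJ96b}.

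\begin{conj}[Matchings-Jack conjecture \cite{GJ96}]
The coefficient $a^\la_{\mu\nu}$ is the generating polynomial in $\be$ of these matchings for a nonnegative integer statistic that vanishes exactly on the bipartite ones.
\end{conj}

\begin{conj}[$b$-conjecture \cite{GJ96}]
The coefficient $h^\la_{\mu\nu}$ is the generating polynomial in $\be$ of these rooted hypermaps for a nonnegative integer statistic that vanishes exactly on the orientable ones.
\end{conj}

Given the two specializations, the conjectures are equivalent to $a^\la_{\mu\nu}\in\mathbb{N}[\be]$ and $h^\la_{\mu\nu}\in\mathbb{N}[\be]$. It is known that $a^\la_{\mu\nu}\in\mathbb{Z}[\be]$ (Ben Dali \cite{BD23}) and that $h^\la_{\mu\nu}\in\mathbb{Z}[\be]$ (Mozgovoy \cite[Theorems 3.9 and 3.10]{Moz}). The remaining question is nonnegativity.

\subsection{Main results}
Our main result is Theorem \ref{thm:b} below. Its proof starts from a recurrence for all the $h^\la_{\mu\nu}$. Let $u$ be an additional variable. For $k\geq1$ and a polynomial $f$ in $q$, define linear operators by
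\begin{equation}\label{eq:ops}
\begin{gathered}
\partial f=\sum_{j\geq1}ju^j\frac{\partial f}{\partial q_j},\qquad \pi(u^kf)=q_kf,\\
L(u^kf)=\be(k-1)u^kf+\sum_{j=1}^{k-1}u^{k-j}q_jf+\al u^k\partial f.
\end{gathered}
\end{equation}
For a sequence $\ka=(k_1,\ldots,k_s)$ put
\[
F_\ka=\Bigl(\prod_{i=1}^sk_i\frac{\partial}{\partial r_{k_i}}\Bigr)F\,\Big|_{r=(1,0,0,\ldots)}.
\]
If $\nu\vdash n$ consists of the terms of $\ka$ and of $n-|\ka|$ further parts $1$, then
\begin{equation}\label{eq:Fh}
[p_\la q_\mu]F_\ka=\frac{z_\nu}{(n-|\ka|)!}\cdot\frac{h^\la_{\mu\nu}}{n}.
\end{equation}

\begin{thm}\label{thm:rec}
One has $F_\emptyset=\sum_{n\geq1}p_nq_n/n$. For nonempty sequences, $F_\ka=\pi\phi_\ka$, where the series $\phi_\ka$ in $p,q,u$ are determined by the following relations. For $\ka=(k_1,\ldots,k_s)$, $s\geq0$, and $k\geq1$,
\begin{align}
\label{eq:recA}\phi_{\ka,1}&=\partial F_\ka-\sum_{i=1}^sk_i\,\phi_{\ka\setminus k_i,\,k_i},\\
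\nonumber\phi_{\ka,k+1}&=L\phi_{\ka,k}+Q_{\ka,k}\\
\label{eq:recB}&\quad-\be(k-1)\phi_{\ka,k}-\al\sum_{j=1}^{k-1}\phi_{\ka,j,k-j}-\sum_{i=1}^sk_i\,\phi_{\ka\setminus k_i,\,k+k_i},
\end{align}
where
\begin{equation}\label{eq:Q}
Q_{\ka,k}=\sum_{I\sqcup I'=[s]}\Bigl(\phi_{\ka_{I'},k}\,\partial F_{\ka_I}-\sum_{j=1}^{k-1}\phi_{\ka_{I'},k-j}\,F_{\ka_I,j}\Bigr).
\end{equation}
\end{thm}

We may run this recurrence with $\al$ and $\be$ as independent variables of degrees $2$ and $1$. By induction, $[p_\la q_\mu]F_\ka$ is then homogeneous of degree $|\ka|-s+2-\ell(\la)-\ell(\mu)$, which is the Euler genus (\ref{eq:genus}). Hence there are unique rational numbers $h_i=h_i(\la,\mu,\nu)$ such that
\begin{equation}\label{eq:hi}
h^\la_{\mu\nu}=\sum_{0\leq i\leq g/2}h_i\,\al^i\be^{g-2i}.
\end{equation}
The {\bf refined $b$-conjecture} of \cite{Moz} asks that all the $h_i$ be nonnegative.

Write $\nu=\rho\cup(1^{n-m})$, where $\rho\vdash m$ has $s\geq1$ parts, all greater than $1$. Put $V=\ell(\la)+\ell(\mu)$. In Section \ref{sec:graph} we define the number of {\bf handles} of a hypermap that has a distinguished flag in each of $s$ ordered faces of degrees $\rho_1,\ldots,\rho_s$. Let $N_i$ be the number of such hypermaps of type $(\la,\mu,\nu)$ with $i$ handles.

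\begin{thm}\label{thm:count}
Suppose that $g\geq1$ and $n\geq(5m)^{6V}$. For every $0\leq i\leq g/2$ one has $N_i>0$ and
\[
h_i=\frac{n\,N_i}{2^{s+i-1}z_\rho}\,(1+\eta_i),\qquad\text{where}\quad|\eta_i|<\frac{(5m)^{6V}}{n}.
\]
\end{thm}

\begin{thm}\label{thm:b}
If $n\geq(5m)^{6\min(V,m)}$, then all the $h_i$ are nonnegative, and they are all positive when $g\geq1$. Consequently the $b$-conjecture holds for $(\la,\mu,\nu)$.
\end{thm}

Since $h^\la_{\mu\nu}$ is symmetric, any of the three partitions may play the role of $\nu$. The theorem has the following consequences.
\begin{itemize}
\item For a fixed $\rho$, the $b$-conjecture holds for {\em all} $\la,\mu\vdash n$ once $n\geq(5m)^{6m}$.
\item As $m\leq2(m-s)=2(g+V-2)$, it has at most finitely many exceptions for each surface and each total number of vertices and hyperedges.
\item For bounded $V$, the genus may be as large as a fixed power of $n$.
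\end{itemize}

A {\bf common subsum} of $\la$ and $\mu$ is a positive integer that is both a sum of some of the parts of $\la$ and a sum of some of the parts of $\mu$.

\begin{thm}\label{thm:MJ}
If every common subsum of $\la$ and $\mu$ is at least $(5m)^{6\min(V,m)}$, then the Matchings-Jack conjecture holds for $\la,\mu,\nu$, taken in any order.
\end{thm}

\begin{rem}
We do not prove either conjecture for all triples. Also, the explicit count in Theorem \ref{thm:count} is only claimed to be approximate. The exact statistics in Theorems \ref{thm:b} and \ref{thm:MJ} exist because of positivity and integrality, and we do not construct them.
\end{rem}

Section \ref{sec:graph} describes the weighted hypermaps and the recurrence they satisfy. Theorem \ref{thm:rec} is proved in Section \ref{sec:alg}. In Section \ref{sec:pos} we compare the two recurrences and prove Theorems \ref{thm:count}, \ref{thm:b} and \ref{thm:MJ}.

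\section{Background}

\subsection{Known cases of the conjectures}
Polynomiality in $\be$ is due to Do\l\k{e}ga and F\'eray \cite{DF16,DF17}. Goulden and Jackson \cite{GJ96} treated the cases where one partition is $(1^n)$ or $(2,1^{n-2})$. Kanunnikov and Vassilieva \cite{KV} settled the case of two partitions equal to $(n)$ by a positive recurrence, which we use in Section \ref{sec:two}. Their work was continued with Promyslov in \cite{KPV}. Chapuy and Do\l\k{e}ga \cite{CD} proved positivity of the sums of $h^\la_{\mu\nu}$ over all $\nu$ of a given length, which includes the case $\nu=(n)$. Ben Dali \cite{BD22} did the same for $a^\la_{\mu\nu}$. Top-degree coefficients were studied in \cite{D17,Bur}.

The closest work to ours is that of Thibon \cite{Thi} on hooks $\nu=(k,1^{n-k})$. He obtains positivity for $g\leq4$, where (\ref{eq:hi}) is determined by its values at $\al=0,1,2$, and by exact computation for $k\leq9$. Theorem \ref{thm:b} allows any $\rho$ and any genus, at the cost of a lower bound on $n$.

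\subsection{Lax operators and measures of non-orientability}
Up to a scalar shift, $L$ is the Lax operator of Nazarov and Sklyanin \cite{NS}. It also appears in \cite{CD}, and its cyclic subspaces were studied by Mickler and Moll \cite{MM}. A different system of equations for the three-alphabet series, also leading to a signed recurrence, is given in \cite{BD24}.

Weighting a map according to the effect of successive edge operations is an idea of La Croix \cite{LC}, developed in \cite{DFS,KV,CD}. Our weight is of this kind, and the operations behind it are close to the deformed Jucys--Murphy operators of Coulter and Do \cite{CoD}. The description of hypermaps by small graphs with integer edge lengths is familiar from double Hurwitz numbers \cite{GJV} and is used for hooks in \cite{Thi}. The new step is to bound, coefficient by coefficient, the amount by which the weighted count fails to satisfy the true recurrence.

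\section{Graph interpretation}\label{sec:graph}

\subsection{Switching of edges}\label{sec:switch}
Let $\de$ be a matching on a $\la$-graph, and let $x$ and $y\notin\{x,\de x\}$ be flags. The {\bf switch} $(x,y)$ replaces the edges $\{x,\de x\}$ and $\{y,\de y\}$ of $\de$ by $\{x,y\}$ and $\{\de x,\de y\}$. Read the hyperedge through $x$, of degree $k$, as
\[
x_0=x,\quad x_1=\bl x_0,\quad x_2=\de x_1,\quad\ldots,\quad x_{2k-1}=\de x .
\]
For $1\leq j<k$ we say that the $\de$-edge $\{x_{2j-1},x_{2j}\}$ is in {\bf position} $j$. There are three kinds of switches.
\begin{itemize}
\item A {\bf split} has $y=x_{2j-1}$. It cuts off a hyperedge of degree $k-j$ and leaves $x$ on a hyperedge of degree $j$. The positions below $j$ do not change.
\item A {\bf twist} has $y=x_{2j}$. The degree and the positions below $j$ do not change. The edge in position $j'>j$ moves to position $k+j-j'$.
\item A {\bf join} has $y$ on another hyperedge, and merges the two hyperedges.
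\end{itemize}
The effect on faces is described in the same way with $\gr$ in place of $\bl$, but the three names always refer to hyperedges.

Let $\ka=(k_1,\ldots,k_s)$ be nonempty and $m=|\ka|$. A {\bf $\ka$-list} on a $\la$-graph is a sequence of $m$ flags lying in distinct gray edges, cut into consecutive blocks of lengths $k_1,\ldots,k_s$. The first flag of a block is its {\bf root}. Start from $\de=\gr$ and read the list. At each non-root flag $y$, perform the switch $(x,y)$, where $x$ is the root of the block of $y$.

Each of these switches merges the face $\{y,\gr y\}$ of degree $1$ into the face of $x$. At the end the roots lie in distinct faces of degrees $k_1,\ldots,k_s$, which we call {\bf marked}, and all other faces have degree $1$. Conversely, each such choice of $\de$ and of roots comes from exactly one list: if the face of a root $x$ reads $x_0=x,\ x_1=\gr x,\ldots,x_{2k-1}$, then its block is $x,x_3,x_5,\ldots,x_{2k-1}$.

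Let $H$ be a $\la$-graph with a $\ka$-list, taken up to isomorphism. We put
\[
i(H)=\#\{\text{joins}\}-\ell(\la)+1,\qquad \wt(H)=\be^{\#\{\text{twists}\}}(\al/2)^{i(H)}.
\]
If the final graph $\gr\cup\bl\cup\de$ is connected, we call $H$ a {\bf $\ka$-hypermap} and $i(H)$ its number of {\bf handles}. Then $i(H)\geq0$, since only a join can merge two components. There are $m-s$ switches, and the splits outnumber the joins by $\ell(\mu)-\ell(\la)$. Therefore the number of twists is $g-2i(H)$. A $\ka$-hypermap has no nontrivial automorphism.

Suppose that every vertex of $H$ contains a listed flag. Delete each gray edge that contains no listed flag, and merge the two black edges next to it. The result, with its list, is the {\bf core} of $H$. It has $m$ black edges, the same numbers of vertices and hyperedges as $H$, and the same kinds of switches. One recovers $H$ from its core by giving each black edge a positive integer length.

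\begin{lem}\label{lem:cores}
If $\al=1+\be$ and $K>0$, then the sum over all cores of $\ka$-lists, connected or not, satisfies
\[
\sum_H2^{1-s}\wt(H)\,(\al/K)^{\ell(\la)-1}=\al^{m-s}\prod_{t=1}^{m-1}(t+1/K).
\]
\end{lem}

\begin{proof}
Build the core one listed flag at a time. When $t$ flags are present, the next gray edge either forms a new vertex or subdivides one of the $t$ black edges. In the second case either of its two ends may be the listed flag. The summand is a product of factors $1/2$ for each root after the first, $2/K$ for each vertex after the first, and $1$, $\be$, $\al/2$ for each split, twist and join respectively.

A new root therefore contributes $\frac12(2t+2/K)$. For a non-root flag, the two choices on a black edge give either two joins or one split and one twist, of total weight $\al$ in both cases. A new vertex gives a join and contributes $\al/K$.
\end{proof}

\subsection{A recurrence for weighted hypermaps}
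For a matching $\de$ of type $(\la,\mu,\nu)$ and a flag $x$ on a hyperedge of degree $k$, put $\mon(\de,x)=p_\la u^kq_{\mu\setminus k}$. Define
\[
\widehat\phi_\ka=2^{1-s}\sum_H\wt(H)\mon(\de,x),\qquad\widehat F_\ka=\pi\widehat\phi_\ka,\qquad\widehat F_\emptyset=\sum_{n\geq1}p_nq_n/n,
\]
where $H$ runs over the $\ka$-hypermaps and $x$ is the last root. If $N_i$ counts the $\ka$-hypermaps with vertex degrees $\la$, hyperedge degrees $\mu$ and $i$ handles, then
\begin{equation}\label{eq:model}
[p_\la q_\mu]\widehat F_\ka=\sum_i2^{1-s-i}N_i\,\al^i\be^{g-2i}.
\end{equation}

\begin{exm}
Let $\ka=\la=\mu=(3)$. Two lists consist of two twists, and two consist of a split followed by a join. Thus (\ref{eq:model}) equals $2\be^2+\al$, which is the value of $a^3_{33}$.
\end{exm}

We need two remainder series. In their definitions $\ka$ has $s\geq0$ terms.
\begin{itemize}
\item $R_{\ka,1}$ is the sum of $2^{-s}\wt(H)\mon(\de,x)$ over the $\ka$-hypermaps $H$ and the flags $x$ in their marked faces. It is zero if $s=0$.
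\item $R_{\ka,k+1}$ is a sum over pairs $(H,y)$. Here $H$ has a $(\ka,k)$-list with last root $x$, the flag $y$ lies in a marked face, and the additional switch $(x,y)$ produces a connected graph. The summand is $2^{-s}\wt(H)\mon(\de,x)$, with both the weight and the monomial computed after this additional switch.
\end{itemize}

\begin{prop}\label{prop:model}
Let $\widehat Q_{\ka,k}$ be given by (\ref{eq:Q}) with $\widehat\phi,\widehat F$ in place of $\phi,F$. Then, with $\al$ and $\be$ independent,
\begin{align}
\label{eq:modA}\widehat\phi_{\ka,1}&=\partial\widehat F_\ka-R_{\ka,1},\\
\label{eq:modB}\widehat\phi_{\ka,k+1}&=L\widehat\phi_{\ka,k}+\widehat Q_{\ka,k}-R_{\ka,k+1}.
\end{align}
\end{prop}

\begin{proof}
For $s=0$, both sides of (\ref{eq:modA}) equal $\sum_np_nu^n$. For $s\geq1$, the operator $2\partial$ chooses a flag, since a hyperedge of degree $j$ has $2j$ flags. The flags outside the marked faces are the possible new roots. This proves (\ref{eq:modA}).

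Now consider all pairs $(H,y)$ in which $H$ has a $(\ka,k)$-list with last root $x$, the flag $y$ is not in $\{x,\de x\}$, and every component of $H$ contains $x$ or $y$. Let $S$ be the sum over these pairs of the summand that defines $R_{\ka,k+1}$. We compute $S$ in two ways.

By Section \ref{sec:switch} and (\ref{eq:ops}), the pairs with $H$ connected contribute $L\widehat\phi_{\ka,k}$. Otherwise the additional switch is a join, and the weight is the product of the weights of the two components. If the component of $y$ contains the blocks indexed by $I$, the contribution is $\widehat\phi_{\ka_{I'},k}\,\partial\widehat F_{\ka_I}$. This includes $I=\emptyset$, when that component is a single vertex and all its flags are equivalent. Hence
\begin{equation}\label{eq:S}
S=L\widehat\phi_{\ka,k}+\sum_{I\sqcup I'=[s]}\widehat\phi_{\ka_{I'},k}\,\partial\widehat F_{\ka_I}.
\end{equation}
We next sort the same pairs according to the outcome of the switch.
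\medskip

{\bf Case 1:} $y$ is not in a marked face. Appending $y$ to the last block gives each $(\ka,k+1)$-hypermap once. The contribution is $\widehat\phi_{\ka,k+1}$.
\medskip

{\bf Case 2:} $y$ is in a marked face and the outcome is connected. The contribution is $R_{\ka,k+1}$.
\medskip

{\bf Case 3:} $y$ is in a marked face and the outcome is disconnected. It has two components, $H_1$ containing $\{x,y\}$ and $H_2$ containing $\{\de x,\de y\}$. These edges lie in different faces, so the switch has cut the face of $x$ into a face of degree $k-j$ in $H_1$ and a face of degree $j$ in $H_2$. Root the latter at $x'=\de y$ and place it last. Then $H_1$ is a $(\ka_{I'},k-j)$-hypermap and $H_2$ is a $(\ka_I,j)$-hypermap, for some $I\sqcup I'=[s]$.

This is a bijection onto the data $(I,j,H_1,H_2)$. Indeed, the last block of $H$ is the last block of $H_1$ followed by that of $H_2$, with $x'$ replaced by $\gr x'$. The flag $y$ is the $\de$-neighbor of $x$ in $H_1$.

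It remains to compare weights. Each switch of $H$ before $(x,\gr x')$ takes place inside $H_1$ or $H_2$, and $(x,\gr x')$ is a join. At any later time, let $\de_1$ be the final matching of $H_1$ and $\de_2$ the current matching of $H_2$. The current matching of $H$ is obtained from them by replacing
\[
\{x,\de_1x\},\ \{x',\de_2x'\}\qquad\text{with}\qquad\{\de_1x,x'\},\ \{x,\de_2x'\}.
\]
So the hyperedge of $x$ in $H$ reads as the hyperedge of $x$ in $H_1$ followed by that of $x'$ in $H_2$. The first piece has even length. Therefore every later switch has the same kind in $H$ as in $H_2$. Finally, the additional switch $(x,y)$ is a split. The weight is thus $\wt(H_1)\wt(H_2)$, and this case contributes $\sum_{I,j}\widehat\phi_{\ka_{I'},k-j}\widehat F_{\ka_I,j}$.
\medskip

Equating the sum of the three cases with (\ref{eq:S}) gives (\ref{eq:modB}).
\end{proof}

\begin{rem}
Case 3 has to be treated exactly, because it can be as large as the main term. For instance, it is the reason why $h^\la_{\mu\nu}=0$ for $\la=\mu=(n/2,n/2)$ and $\rho=(3)$, where $g=0$.
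\end{rem}

\section{Proof of Theorem \ref{thm:rec}}\label{sec:alg}

\subsection{The Nazarov--Sklyanin operators}
We use the following theorem. The Lax matrix in \cite{NS} is that of $L+\be$, and the shift does not affect the statement.

\begin{lem}[{\cite[Theorem 2]{NS}}]\label{lem:NS}
For every $k\geq0$, each $J_\gamma(q)$ is an eigenfunction of $\pi L^k\partial$.
\end{lem}

Extend the scalar product by $\langle u^kf,u^lf'\rangle=\al\,\de_{kl}\langle f,f'\rangle$ for $k,l\geq1$. The adjoint of multiplication by $q_j$ is $\al j\,\partial/\partial q_j$. It follows that $\pi$ is adjoint to $\partial$ and that $L$ is self-adjoint.

\subsection{Relating two rooted series}
Let $\partial',\pi',L'$ be the operators (\ref{eq:ops}) written in the variables $(r,w)$ instead of $(q,u)$.

\begin{lem}\label{lem:phi}
There is a series $\phi$, divisible by $uw$, such that
\begin{equation}\label{eq:wave}
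\pi'\phi=\partial F,\qquad\pi\phi=\partial'F,\qquad L\phi+\phi\,\partial F=L'\phi+\phi\,\partial'F.
\end{equation}
Each of its monomials has the same degree in $p$, in $(q,u)$ and in $(r,w)$.
\end{lem}

\begin{proof}
For nonempty $\gamma$, let $Z_\gamma$ be the finite-dimensional space spanned by the $L^k\partial J_\gamma$, $k\geq0$. The scalar product is positive definite for real $\al>0$, so $Z_\gamma$ has an orthogonal basis $\mathcal{B}_\gamma$ of vectors of nonzero norm. Put
\[
\Phi=\sum_{\gamma\neq\emptyset}J_\gamma(p)\sum_{e\in\mathcal{B}_\gamma}\frac{e(q,u)\,e(r,w)}{\langle e,e\rangle}.
\]
Since $L$ is self-adjoint and preserves $Z_\gamma$, we have $L\Phi=L'\Phi$. By Lemma \ref{lem:NS}, $\pi e$ is a multiple of $J_\gamma$ for $e\in Z_\gamma$. Thus $\pi e=\langle e,\partial J_\gamma\rangle J_\gamma/j_\gamma$. As $\partial J_\gamma\in Z_\gamma$, summing over $\mathcal{B}_\gamma$ gives $\pi'\Phi=\partial\tau$. In the same way, $\pi\Phi=\partial'\tau$.

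Let $\phi=\al\Phi/\tau$. The first two identities follow at once. By (\ref{eq:ops}),
\[
L(\tau\phi)=\tau L\phi+\al\phi\,\partial\tau=\tau(L\phi+\phi\,\partial F).
\]
The same holds for $L'$, which gives the third identity.
\end{proof}

\subsection{Recurrence relation between connection coefficients}
Let $D_\ka$ apply $\prod_ik_i\,\partial/\partial r_{k_i}$ and then set $r=(1,0,0,\ldots)$. Define $\phi_{\ka,k}=D_\ka\phi^{(k)}$, where $\phi^{(k)}=[w^k]\phi$. The second identity in (\ref{eq:wave}) gives $\pi\phi_{\ka,k}=F_{\ka,k}$. The first reads $\sum_kr_k\phi^{(k)}=\partial F$, and applying $D_\ka$ to it gives (\ref{eq:recA}).

The coefficient of $w^k$ in the third identity is
\begin{multline*}
L\phi^{(k)}+\phi^{(k)}\partial F=\be(k-1)\phi^{(k)}+\sum_{j\geq1}r_j\phi^{(k+j)}\\
+\sum_{j=1}^{k-1}j\Bigl(\al\frac{\partial\phi^{(k-j)}}{\partial r_j}+\phi^{(k-j)}\frac{\partial F}{\partial r_j}\Bigr).
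\end{multline*}
Under $D_\ka$, the sum $\sum_jr_j\phi^{(k+j)}$ becomes $\phi_{\ka,k+1}+\sum_ik_i\phi_{\ka\setminus k_i,k+k_i}$. The Leibniz rule applied to the other terms yields (\ref{eq:recB}).

Finally, $J_\gamma(1,0,0,\ldots)=1$, so $F_\emptyset$ is given by the Cauchy identity
\[
\sum_\gamma J_\gamma(p)J_\gamma(q)/j_\gamma=\exp\sum_{n\geq1}\frac{p_nq_n}{\al n}.
\]
In (\ref{eq:recA}) and (\ref{eq:recB}), every sequence on the right has a smaller sum than the one on the left. Hence these relations determine the $\phi_\ka$. \qed

\section{Proof of the positivity theorems}\label{sec:pos}

From now on $\phi_\ka$ and $F_\ka$ denote the series obtained from Theorem \ref{thm:rec} with $\al$ and $\be$ independent. We put $\eps_\ka=\phi_\ka-\widehat\phi_\ka$.

\subsection{Majorants indexed by bipartite graphs}
Fix a real number $\be>0$, an integer $M\geq1$, and $K=18M$. For a series $\psi$ with coefficients in $\mathbb{Q}[\al,\be]$, form $|\psi|$ by replacing each rational coefficient by its absolute value and then evaluating at this $\be$ and at $\al=1+\be$. Inequalities between series are coefficientwise.

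A {\bf scheme} is a connected bipartite multigraph $\Gamma$ with $e(\Gamma)\geq1$ edges, with $l(\Gamma)$ left nodes, and with a distinguished right node $o$. Give nonnegative integer lengths $t$ to its edges, in such a way that the total length $t(v)$ at each node $v$ is positive. Put
\[
[\Gamma]=\sum_tu^{t(o)}\prod_{v\text{ left}}p_{t(v)}\prod_{v\text{ right},\ v\neq o}q_{t(v)}.
\]
Define $\|\psi\|_m$ as the infimum of
\[
\sum_\Gamma c_\Gamma\,(\al/K)^{l(\Gamma)-1}K^{e(\Gamma)-m}
\]
over all bounds $|\psi|\leq\sum_\Gamma c_\Gamma[\Gamma]$ with $c_\Gamma\geq0$ and $e(\Gamma)\leq m$. It is infinite if there is no such bound. It satisfies the triangle inequality.

\begin{lem}\label{lem:norm}
Whenever the norms on the right are finite,
\begin{gather*}
\|\psi\|_{m+1}\leq K^{-1}\|\psi\|_m,\qquad\|L\psi\|_{m+1}\leq\al m\|\psi\|_m,\qquad\|\partial\pi\psi\|_{m+1}\leq m\|\psi\|_m,\\
\|\psi\chi\|_{m+m'}\leq\frac{\al}{K}\|\psi\|_m\|\chi\|_{m'},\qquad\|\psi\,\pi\chi\|_{m+m'+1}\leq\frac{\al}{K}\|\psi\|_m\|\chi\|_{m'}.
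\end{gather*}
\end{lem}

\begin{proof}
The first inequality is immediate. The operators have nonnegative coefficients, so for the others it is enough to treat single schemes.

An edge of length $t$ can be replaced by two parallel edges of total length $t$ in $t+1$ ways. Thus a factor $t(v)$ is dominated by the sum, over the edges at $v$, of the operation that doubles this edge. It follows that $\partial\pi[\Gamma]$ is bounded by a sum of $e(\Gamma)$ schemes with one more edge.

Let $c$ be the number of edges at $o$. In the same way, the first term of $L[\Gamma]$ is bounded by $c$ schemes with coefficient $\be$. The third term is bounded by $e(\Gamma)-c$ schemes with coefficient $\al$: double an edge at another right node and identify that node with $o$. For the second term, order the edges at $o$. To detach a length $j$, give a new right node an initial segment of these edges and a part of the next one, which is doubled. The doubled edge keeps the scheme connected, and it can be chosen in $c$ ways. The total coefficient is $(\be+1)c+\al(e(\Gamma)-c)=\al e(\Gamma)$.

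For $[\Gamma][\Gamma']$, identify the two distinguished nodes. For $[\Gamma]\,\pi[\Gamma']$, join the distinguished node of $\Gamma$ to a left node of $\Gamma'$ by a new edge of length $0$. In both cases the numbers of left nodes add up, which gives the factor $\al/K$.
\end{proof}

\subsection{Comparing the two recurrences}

\begin{lem}\label{lem:error}
If $\ka$ has $s\geq1$ terms and $m=|\ka|\leq M$, then
\[
\|\eps_\ka\|_{m-1}\leq18\,\al^{m-s}\,m!.
\]
\end{lem}

\begin{proof}
A connected core defines a scheme whose left nodes, right nodes and edges are its vertices, hyperedges and black edges. Since $\prod_{t<m}(1+1/(tK))\leq2$, Lemma \ref{lem:cores} gives
\begin{equation}\label{eq:b1}
\|\widehat\phi_\ka\|_m\leq2\al^{m-s}(m-1)!.
\end{equation}
We use induction on the sum of the sequence, starting from $\eps_{(1)}=0$. For the sequences already treated, the inequality $18m\leq K$ and Lemma \ref{lem:norm} give
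\begin{equation}\label{eq:b2}
\|\eps_\ka\|_{m-1}\leq K\al^{m-s}(m-1)!,\qquad\|\phi_\ka\|_m\leq3\al^{m-s}(m-1)!.
\end{equation}

Consider a sequence $(\ka,1)$ or $(\ka,k+1)$ with $s+1$ terms and sum $m+1$, where $1\leq m<M$. Put $B=\al^{m-s}m!$. We must bound the $m$-th norm of its error by $18(m+1)B$.

In both cases the remainder $R$ has $m$-th norm at most $2B$. For $R_{\ka,1}$, the flag $x$ is one of the $2m$ flags of the core, so we multiply the sum in Lemma \ref{lem:cores} by $m$. For $R_{\ka,k+1}$, the flag $y$ lies on one of $m-1$ edges of $\de$ in the core, and the two ends of each edge have total weight $\al$. The switched core is connected and has $m$ black edges. So we multiply the sum in Lemma \ref{lem:cores} for $(\ka,k)$ by at most $\al m$.

Subtracting (\ref{eq:modA}) from (\ref{eq:recA}) now gives
\[
\|\eps_{\ka,1}\|_m\leq18(m-1)B+2B+3B.
\]

Next subtract (\ref{eq:modB}) from (\ref{eq:recB}). The term $L\eps_{\ka,k}$ contributes at most $18(m-1)B$ and the remainder at most $2B$. The last three terms of (\ref{eq:recB}) involve only sequences of sum $m$. By (\ref{eq:b2}) they contribute at most
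\[
3\bigl(2(k-1)+|\ka|\bigr)\al^{m-s}(m-1)!\leq6B.
\]

It remains to bound $Q_{\ka,k}-\widehat Q_{\ka,k}$. Write each difference of products as
\[
XY-\widehat X\widehat Y=X(Y-\widehat Y)+(X-\widehat X)\widehat Y,
\]
and apply Lemma \ref{lem:norm}, (\ref{eq:b1}) and (\ref{eq:b2}). For $I=\emptyset$ use also $\|\partial F_\emptyset\|_1\leq1$. A term of the first kind in (\ref{eq:Q}) contributes at most $5\al^{m-s}a!\,a'!$, with $a=|\ka_I|$ and $a+a'=m-1$. A term of the second kind satisfies the same bound with $a=|\ka_I|+j-1$ and $a+a'=m-2$. In both cases $a\geq|I|$ and $a'\geq|I'|$, so
\[
\sum_I\frac{a!\,a'!}{(a+a')!}\leq\sum_I\binom{s}{|I|}^{-1}=s+1\leq m.
\]
There are at most $m-1$ values of $j$, so each kind contributes at most $5B$ in total. Altogether,
\[
\|\eps_{\ka,k+1}\|_m\leq\bigl(18(m-1)+2+6+10\bigr)B\leq18(m+1)B.\qedhere
\]
\end{proof}

The error is thus bounded by schemes with fewer than $m$ edges. The missing edge saves a factor $n$.

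\begin{prop}\label{prop:upper}
Let $\ka$ have $s\geq1$ terms and sum $m$, and let $\la,\mu\vdash n$ with $n\geq18m^2$. Put $d=m+1-V$ and write $[p_\la q_\mu]F_\ka=\sum_if_i\al^i\be^{g-2i}$. Then
\[
\bigl|f_i-2^{1-s-i}N_i\bigr|\leq(18m^3)^V\binom{g-i}{i}n^{d-1}.
\]
\end{prop}

\begin{proof}
Take $M=m$. A scheme $\Gamma$ with at most $m-1$ edges contributes to $p_\la q_\mu$ only if it has $\ell(\la)$ left nodes and $\ell(\mu)$ right nodes. It then has $c=e(\Gamma)+1-V\leq d-1$ edges outside a spanning tree. If $d\leq0$, there is no such scheme and the error is zero. Assume $d\geq1$, so that $V\leq m$.

There are at most $m^V$ ways to assign the parts to the nodes. The lengths on the $c$ edges outside the tree have sum at most $n$ and determine the other lengths. Hence
\[
[p_\la q_\mu]\,\pi[\Gamma]\leq m^V\binom{n+c}{c}.
\]
Since $n\geq Km$, we have
\[
K^{d-1-c}\binom{n+c}{c}\leq\binom{n+d-1}{d-1}\leq\frac{2n^{d-1}}{(d-1)!}.
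\]
Also $m!/(d-1)!\leq m^V$ and $m-s-\ell(\la)+1=g+\ell(\mu)-1$. Let $\Delta$ be the absolute value to be bounded. By (\ref{eq:model}) and Lemma \ref{lem:error},
\[
\Delta\,\al^i\be^{g-2i}\leq E\,\al^{g+\ell(\mu)-1},\qquad\text{where}\quad E=36\,m^{2V}(18m)^{\ell(\la)-1}n^{d-1}.
\]
This holds for every $\be>0$. With $\theta=1/\al$, it says that
\[
\Delta\,\theta^{i+\ell(\mu)-1}(1-\theta)^{g-2i}\leq E\qquad(0<\theta<1).
\]
Integrating over $\theta$ and using $g+\ell(\mu)\leq m$, we obtain
\[
\Delta\leq E\,\frac{(g-i+\ell(\mu))!}{(i+\ell(\mu)-1)!\,(g-2i)!}\leq E\,m^{\ell(\mu)}\binom{g-i}{i}.
\]
Finally, $Em^{\ell(\mu)}\leq(18m^3)^Vn^{d-1}$.
\end{proof}

\subsection{The case of two single part partitions}\label{sec:two}
We need a lower bound for $N_i$ with the same binomial factor. It comes from the recurrence of Kanunnikov and Vassilieva \cite[Theorem 2]{KV}. For $\nu\vdash n$ put $A(\nu)=\al^{1-\ell(\nu)}a^\nu_{(n)(n)}$. Their result states that $A(1)=1$ and that, for $n\geq2$ and any decomposition $\nu=\sigma\cup(k)$,
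\begin{multline}\label{eq:KV}
A(\nu)=\be(k-1)A\bigl(\sigma\cup(k-1)\bigr)+\al\sum_{j=1}^{k-2}A\bigl(\sigma\cup(j,k-1-j)\bigr)\\
+\sum_j\sigma_jA\bigl((\sigma\setminus\sigma_j)\cup(\sigma_j+k-1)\bigr).
\end{multline}

\begin{lem}\label{lem:two}
Let $\ka$ have $s\geq1$ terms and sum $m$, and put $g=m-s$. The number of cores of $\ka$-lists with one vertex, one hyperedge and $i$ handles is at least
\[
2^{s+i-1}\,\frac{(m-1)!}{m}\binom{g-i}{i}.
\]
\end{lem}

\begin{proof}
Call this number $C_i$. For $\la=\mu=(n)$ we have $N_i=\binom{n-1}{m-1}C_i$. On the other hand, $[p_nq_nr_\nu]F=A(\nu)/z_\nu$. So (\ref{eq:Fh}) and the case $k=1$ of (\ref{eq:KV}) give $[p_nq_n]F_\ka=\binom{n-1}{m-1}A(\ka)$. Here $d=m-1$, and letting $n\to\infty$ in Proposition \ref{prop:upper} shows that
\[
A(\ka)=\sum_i2^{1-s-i}C_i\,\al^i\be^{g-2i}.
\]

The case $m=1$ is trivial. Put $U_g=\sum_i\binom{g-i}{i}\al^i\be^{g-2i}$ and $U_{-1}=0$, so that $U_g=\be U_{g-1}+\al U_{g-2}$ for $g\geq1$. We show by induction that $A(\ka)\geq(m-2)!\,U_g$ for $m\geq2$, coefficientwise in $\al$ and $\be$. This holds for $A(2)=\be$ and for $A(1^m)=(m-1)!$. In the remaining cases $m\geq3$ and some term $k$ is at least $2$. Then (\ref{eq:KV}) gives
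\[
\frac{A(\ka)}{(m-3)!}\geq(k-1)\be U_{g-1}+(k-2)\al U_{g-2}+(m-k)U_g\geq(m-2)U_g.\qedhere
\]
\end{proof}

\subsection{Constructing hypermaps with prescribed degrees}
We return to the notation of Theorem \ref{thm:count}, with $\ka=\rho$ and $d=m+1-V$.

\begin{prop}\label{prop:lower}
If $g\geq1$, $0\leq i\leq g/2$ and $n\geq(5m)^{6V}$, then
\[
2^{1-s-i}N_i\geq(16m)^{-V-3}\binom{g-i}{i}n^d.
\]
\end{prop}

\begin{proof}
Since $g\geq1$, we have $V\leq m$, and so $\la_1,\mu_1\geq n/m$. By Pascal's rule, one of the pairs $(g',i')=(g-1,i)$ and $(g',i')=(g-2,i-1)$ satisfies
\[
\binom{g'-i'}{i'}\geq\frac12\binom{g-i}{i}.
\]
Choose such a pair. We build $\rho$-lists on a fixed $\la$-graph, one flag at a time. There are $m-s=g+V-2$ switches, which we divide into four consecutive phases. A root belongs to the phase of the switch that follows it, except that the first root always belongs to Phase 1.

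An edge of the current matching $\de$ is {\bf used} if it lies in a face marked so far. There are at most $m$ used edges, and the next listed flag may be any end of an unused edge. The {\bf active} hyperedge is the one through the current root. It is {\bf clear} if no used edge on it has a position of the form $\mu_1+\cdots+\mu_t$. Outside Phase 2, every root after the first is placed on an unused edge of the active hyperedge.
\medskip

{\bf Phase 1} ($\ell(\la)-1$ switches). Fix one flag on each vertex. The first root is the fixed flag on a vertex of degree $\la_1$. The switches use the other fixed flags, in a fixed order. They are joins, and they leave a single hyperedge of degree $n$.
\medskip

{\bf Phase 2} ($g'$ switches). The current root, followed by the flags of this phase, falls into blocks. Their lengths form a sequence $\ka'$, with $s'$ terms and sum $m'=g'+s'$. Regard the current $\de$ as the gray matching of an $(n)$-graph. Choose $m'-1$ unused edges, and a core of a $\ka'$-list with one vertex, one hyperedge and $i'$ handles. These data determine a continuation of the list that has $i'$ joins and again ends with a single hyperedge. Different data give different continuations. By Lemma \ref{lem:two}, their number is at least
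\begin{equation}\label{eq:phase2}
\binom{n-m}{m'-1}2^{s'+i'-1}\frac{(m'-1)!}{m}\binom{g'-i'}{i'}\geq\frac{2^{s'+i'-1}}{4m}\binom{g-i}{i}n^{m'-1}.
\end{equation}

{\bf Phase 3} ($g-g'$ switches). This phase makes the hyperedge clear.

If $g'=g-1$, twist at an unused position $j<\mu_1$. Positions up to $j$ play no role in clearness, and a used edge in position $j'>j$ moves to $n+j-j'$. So at least $\mu_1-1-m^2$ values of $j$ give a clear hyperedge.

If $g'=g-2$, split at an unused position $j$ between $\mu_1/4$ and $\mu_1/2$. There are at least $\mu_1/4-1-m$ choices. Then join at a flag $y$ of the other hyperedge, whose degree is at least $n/2$. Again the positions up to $j$ play no role. A given used edge of the other hyperedge lands in a given position for at most two flags $y$. So at least $n-2m^2$ choices of $y$ are allowed and give a clear hyperedge.
\medskip

{\bf Phase 4} ($\ell(\mu)-1$ switches). Split at the positions $\mu_1+\cdots+\mu_t$ for $t=\ell(\mu)-1,\ldots,1$. Each split is allowed because the active hyperedge is clear, and it preserves clearness. When a new root is due, choose it so that the active hyperedge is still clear. By the same count as above, there are at least $2\mu_1-2m^2$ choices.
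\medskip

The result is connected, has hyperedge degrees $\mu$, and has $i$ handles. Different lists give nonisomorphic $\rho$-hypermaps, because an automorphism of the $\la$-graph that fixes a flag on each vertex is trivial.

Outside Phase 2, the first root and $V-2$ switches are forced. Let $v$ be the number of other flags outside Phase 2, so that $v+m'-1=d$. They consist of $s-s'$ roots and of the one or two switches of Phase 3. Each of these roots is followed by one of the at most $V$ switches outside Phase 2. Hence
\[
(s-s')+(i-i')\leq v\leq V+2.
\]
Outside Phase 2 the active hyperedge always has degree at least $n/(4m)$. Together with the counts above, this shows that each of the $v$ flags has at least $n/(8m)$ choices. Multiplying by (\ref{eq:phase2}), we get
\[
2^{1-s-i}N_i\geq\frac{1}{4m}\Bigl(\frac{n}{16m}\Bigr)^v\binom{g-i}{i}n^{m'-1}\geq(16m)^{-V-3}\binom{g-i}{i}n^d.\qedhere
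\]
\end{proof}

\subsection{Proof of Theorems \ref{thm:count}, \ref{thm:b} and \ref{thm:MJ}}

\begin{proof}[Proof of Theorem \ref{thm:count}]
For $\ka=\rho$, equation (\ref{eq:Fh}) gives $f_i=z_\rho h_i/n$. By Propositions \ref{prop:upper} and \ref{prop:lower}, we have $N_i>0$ and
\[
n|\eta_i|\leq(18m^3)^V(16m)^{V+3}=(288m^4)^V(16m)^3<(5m)^{6V}.
\]
The last inequality holds because $m\geq2$ and $V\geq2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:b}]
If $g<0$, then $h^\la_{\mu\nu}=0$ by (\ref{eq:hi}). If $g=0$, it is a constant, so it equals the number of rooted hypermaps of its type. If $g\geq1$, then $V\leq m$, and Theorem \ref{thm:count} applies with $|\eta_i|<1$. Thus every $h_i$ is positive. In all cases $h^\la_{\mu\nu}$ has nonnegative coefficients in $\be$. They are integers by \cite{Moz}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:MJ}]
Expanding $\tau=\exp(F/\al)$ gives
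\[
a^\la_{\mu\nu}=z_\la\sum_{c=1}^{\ell(\la)}\frac{\al^{\ell(\la)-c}}{c!}\sum\ \prod_{j=1}^c\frac{h^{\la^j}_{\mu^j\nu^j}}{|\la^j|}.
\]
The inner sum is over ordered decompositions of $(\la,\mu,\nu)$ into $c$ triples with $|\la^j|=|\mu^j|=|\nu^j|>0$. Each $|\la^j|$ is a common subsum of $\la$ and $\mu$, and the parameters $m$ and $V$ do not increase on passing to the $j$-th triple. If $\nu^j$ has a part greater than $1$, Theorem \ref{thm:b} therefore applies to this triple. Otherwise its coefficient is $0$ or $1$, by the formula for $F_\emptyset$. Hence $a^\la_{\mu\nu}$ has nonnegative coefficients in $\be$, and they are integers by \cite{BD23}. The argument is the same with $\mu$ or $\nu$ as the upper index.
\end{proof}

\end{document}
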